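# Blind Position Modulation Code for Near-Optimal Rewriting of Write-Once Memories

Claude

*Autonomous unpublished manuscript*

*Abstract*—In a write-once memory (wom), each binary cell (wit) can be raised from 0 to 1 but never lowered. For any $t$ prescribed message sizes, the position modulation code of Wu and Jiang has polynomial complexity and uses at most $2w$ wits, where $w$ is the minimum possible number. This paper introduces the *blind position modulation code*, which for any fixed $\epsilon>0$ uses $w+O(\sqrt t\,w^{1/2+\epsilon})$ wits. A variant uses $(1+\epsilon)w+O(t)$ wits. Both codes are deterministic, run in polynomial time, and succeed on every message sequence. As a consequence, any point of the $t$-write capacity region can be approached within $\gamma$ at length $O((t/\gamma^2)^{1+\epsilon})$. The best earlier bound for such codes, due to Shpilka, is exponential in $t/\gamma$.

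## I. INTRODUCTION

Rivest and Shamir [1] discovered that a memory whose cells can only change from 0 to 1 can nevertheless be reused. For instance, three wits are enough to hold two successive 2-bit messages. The model describes optical disks, and also flash memories between erasures. They also proved a lower bound on the number of wits, and showed by counting that it is asymptotically tight for a fixed number of writes.

Approaching this bound with an efficient code is harder. Wu and Jiang [2] came within a factor of two for all parameters. Shpilka [9] later came within any gap $\gamma$ of capacity, but at length $(t/\gamma)^{O(t/\gamma)}$. He asked whether a length polynomial in $1/\gamma$ is possible.

We answer this question affirmatively. We also replace the factor two by $1+\epsilon$ whenever the optimal number of wits per write is large. The difficulty is that the positions of newly flipped wits carry information, while the decoder cannot tell new ones from old ones. Wu and Jiang make the distinction visible by erasing old symbols, which takes two wits per symbol. We leave it hidden, and call the resulting operation *blind position modulation*.

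The encoder describes the desired flips by a product distribution and polarizes this distribution recursively. Such a procedure normally needs random data and may fail. Our observation is that all its requirements, including the cost of the remaining recursion, can be collected in one quadratic polynomial whose conditional expectations stay quadratic. On average, such a polynomial cannot distinguish random data from arbitrary data under a pairwise independent mask. The encoder can therefore make every choice deterministically and record it in a few bits.

Section II reviews earlier work. Section III shows how to perform one write. Section IV builds the code and compares its length with the optimum. Section V compares it with other codes, and Section VI concludes.

## II. OVERVIEW OF RELATED STUDIES

The capacity region of the wom was determined in [3], [4], and the largest sum-rate for $t$ writes is $\log_2(t+1)$. Two-write codes were built from linear codes in [5]. Efficient capacity-achieving two-write codes appeared in [6] and, at much shorter lengths, in [7]. For three writes, the codes of [7] and [8] approach sum-rates 1.809 and 1.885, against a capacity of 2. The related problem of stuck-at cells is treated in [17]. To our knowledge, [9] remains the best efficient zero-error construction that achieves capacity for general $t$. From [6] and [9] we take the idea of storing a seed, chosen by the encoder, in fresh wits.

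A second line of work uses polar codes [10], [11]. Burshtein and Strugatski [12] achieved capacity with complexity $O(n\log n)$, and Ma [13] gave a version based on source polarization. These schemes are randomized and have no zero-error guarantee. We follow them in placing data on the nearly uniform transformed bits.

In channel coding, large kernels give length $\gamma^{-2-\epsilon}$. This was shown in [14] for erasure channels and in [15], [16] for general channels, using random kernels and concave potential functions. Lemma 1 below is a variant of the local polarization estimates in [15], [16]. We prove it in full because we need unequal inputs and a square-root dependence on small entropies. Conditional expectations and pairwise independence are standard derandomization tools [18]. The main new ingredient is Lemma 2, which combines these tools to make polarization work on every input.

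## III. BLIND POSITION MODULATION IN POLYNOMIAL TIME

As in [1], [2], a $\langle v_1,\ldots,v_t\rangle/n$ wom-code stores $t$ successive messages in $n$ wits, the $i$-th message having $v_i$ possible values. It must work for every message sequence, and its decoder sees only the current state. We call a family of codes *explicit* if it has deterministic encoding and decoding algorithms that use polynomially many bit operations and no precomputed tables.

Logarithms are binary and $H_2$ is the binary entropy function. Fix a rational $\alpha\in(0,1/20]$ and define the concave function

$$\psi(h)=h^{1/2}(1-h)^\alpha,\qquad 0\le h\le1.$$

In this section, implied constants and polynomial degrees may depend on $\alpha$. We first study one round of mixing.

**Lemma 1:** The following holds for all sufficiently large $\ell$. Let $(X_i,Y_i)$, $1\le i\le\ell$, be independent pairs of finite-valued random variables, where $X_i$ is a bit with $0<\Pr\{X_i=1\mid Y_i\}<1$. Let $A$ be an independent, uniformly random invertible $\ell\times\ell$ matrix over $\mathbb F_2$. Put $U=AX$, $h=H(X|Y)/\ell$ and $h_j=H(U_j\mid U_{<j},Y,A)$. Then

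$$\sum_{j=1}^{\ell}\psi(h_j)\le\tfrac12\,\ell^{1/2+\alpha}\psi(h).\tag{1}$$

**Proof:** Let $B=(\log\ell)^2$ and $\Delta=B\sqrt{\ell h}+3B^2$, and set

$$j_-=\max\{0,\lfloor\ell h-\Delta\rfloor\},\qquad j_+=\min\{\ell,\lceil\ell h+\Delta\rceil\}.$$

There are $W=O(B^2(1+\sqrt{\ell h}))$ indices with $j_-<j\le j_+$. Since $\sum_jh_j=\ell h$, concavity bounds their contribution to (1) by

$$\min\left\{\sqrt{W\ell h},\;W,\;W^{1-\alpha}(\ell(1-h))^\alpha\right\}.$$

Use the first term if $\ell h\le1$, the second if $1<\ell h\le\ell/2$, and the third if $h>1/2$. In each case the contribution is $O(B^2\ell^{1/2+\alpha/2})\psi(h)$.

The other indices contribute at most $\ell D^\alpha+\sqrt{\ell R}$, where

$$D=j_--H(U_{\le j_-}\mid Y,A),\qquad R=H(X\mid U_{\le j_+},Y,A).$$

It suffices to show that this is $O(\sqrt\ell)\psi(h)$. Note that $D=0$ if $j_-=0$, and $R=0$ if $j_+=\ell$. Also, for any fixed $e\ne0$, the first $j$ bits of $Ae$ all vanish with probability at most $2^{-j}$.

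*Case 1: $\ell^{-7}\le h\le1-\ell^{-7}$.* Let $I=-\log P(X|Y)$. Given $X$ and $Y$, the average of $P(U_{\le j}\mid Y,A)$ over $A$ is at most $2^{-I}+2^{-j}$. Jensen's inequality gives

$$D\le\mathbb E\log(1+2^{j_--I}),\qquad R\le\mathbb E\log(1+2^{I-j_+}).\tag{2}$$

The variable $I$ has mean $\ell h$ and is a sum of $\ell$ independent nonnegative terms with bounded second moments. Each term exceeds $B$ with probability at most $2^{-B}$. Replacing such values by zero lowers the total mean by at most $\ell B2^{-B}\le1$, and leaves total variance at most $B\ell h$. Bernstein's inequality, with deviation $B\sqrt{\ell h}+B^2$, now gives

$$\Pr\{|I-\ell h|>\Delta-B\}\le\ell2^{-B}+2e^{-3B/8}.$$

Outside this event, the first integrand in (2) is at most $2^{1-B}$ if $j_->0$, and so is the second if $j_+<\ell$. Both integrands have second moment $O(\ell^2)$. By Cauchy–Schwarz, $D$ and $R$ are smaller than any fixed negative power of $\ell$. This suffices, since $\psi(h)\ge\ell^{-4}$.

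*Case 2: $h<\ell^{-7}$.* Here $D=0$ and $j_+\ge3B^2$. Let $K=\{e\ne0:(Ae)_{\le j_+}=0\}$. With probability at most $\ell^22^{-j_+}$, the set $K$ contains a vector of weight at most two. For such $A$ we bound the conditional entropy by $\ell h$.

For any other $A$, let $\beta_i=2\,\mathbb E\sqrt{P(X_i=0|Y_i)P(X_i=1|Y_i)}$. The inequality $4p(1-p)\le H_2(p)$ gives $\sum_i\beta_i\le\ell\sqrt h$. Since $\log(1+z)\le2\sqrt z$, the conditional entropy for this $A$ is

$$\mathbb E\log\Big(1+\sum_{e\in K}\frac{P(X+e|Y)}{P(X|Y)}\Big)\le2\sum_{e\in K}\prod_{i:e_i=1}\beta_i\le2\sum_{k\ge3}\frac{(\ell\sqrt h)^k}{k!}\le\ell^3h^{3/2}.$$

Hence $R\le\ell^32^{-j_+}h+\ell^3h^{3/2}\le h$, and $\sqrt{\ell R}\le2\sqrt\ell\,\psi(h)$.

*Case 3: $1-h<\ell^{-7}$.* Here $R=0$ and $j_-\le\ell-3B^2$. Let $\theta_i=P(X_i=0|Y_i)-P(X_i=1|Y_i)$. Pinsker's inequality gives $\sum_i\mathbb E\theta_i^2\le2\ell(1-h)$. For any distribution $Q$ on $j$ bits, with $\hat Q(c)=\sum_uQ(u)(-1)^{c\cdot u}$, Parseval's identity gives

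$$j-H(Q)\le\log\Big(2^j\sum_uQ(u)^2\Big)\le2\sum_{c\ne0}\hat Q(c)^2.$$

Apply this to the law of $U_{\le j_-}$ given $Y$ and $A$. Each $\hat Q(c)$ with $c\neq0$ is the product of the $\theta_i$ over the support of a uniformly random nonzero vector. Therefore

$$D\le2\cdot2^{j_--\ell}\Big(\prod_i(1+\mathbb E\theta_i^2)-1\Big)\le8\ell\,2^{-3B^2}(1-h).$$

Thus $\ell D^\alpha\le(1-h)^\alpha\le2\psi(h)$. ∎

Fix such an $\ell\ge2$, and let $N\ge\ell$ be a power of $\ell$. Define

$$\rho=\frac N{N-1},\qquad\sigma=\ell^2+\ell+5+\ell\lceil\log N\rceil,$$

$$\Psi_m(h)=\sigma+2(\ell+1)\sigma N^{3\alpha}m^{1/2+\alpha}\psi(h).$$

For a distribution $\mu$ on $\{0,1\}^m$, write $h(\mu)=H(\mu)/m$. The next lemma embeds arbitrary data in a word that behaves like a sample from $\mu$, although the decoder does not know $\mu$.

**Lemma 2:** Let $m\le N$ be a power of $\ell$, possibly 1. Let $\mu=\mu_1\times\cdots\times\mu_m$ be a product distribution on $\{0,1\}^m$ with positive rational probabilities. Let $F$ be a rational polynomial of degree at most two that is nonnegative on $\{0,1\}^m$. Given $\mu$, $F$ and any stream of data bits, a deterministic encoder outputs $x\in\{0,1\}^m$ and a self-delimiting string $\omega$ such that, for some integer $\lambda\ge0$ and real $\Lambda\ge|\omega|$:

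(a) a decoder given only $N,m,x,\omega$ recovers $\lambda$ and the first $\lambda$ data bits;

(b) $\log(1/\mu(x))\le\lambda+\Lambda+m\log\rho$;

(c) $F(x)+\Lambda\le\rho^m\big(\mathbb E_\mu F+\Psi_m(h(\mu))\big)$.

Both algorithms run in time polynomial in $N$ and in the bit lengths of $\mu$ and $F$.

**Proof:** We use induction on $m$. Let $X\sim\mu$ and $h=h(\mu)$. The encoder takes the first applicable step below and starts $\omega$ with two bits naming that step.

*Shaping step.* This applies if $\sum_i\min\{\mu_i(0),\mu_i(1)\}\le1$, which is always so for $m=1$. By concavity of $H_2$, we then have $H(\mu)\le\log m+2$. Fix the bits of $x$ one at a time, letting the conditional expectation of $F(X)+\log(1/\mu(X))$ grow by at most $1/m$ each time. Set $\lambda=0$ and $\Lambda=2+\log(1/\mu(x))$. Then (a) and (b) hold, and

$$F(x)+\Lambda\le\mathbb E_\mu F+H(\mu)+3\le\mathbb E_\mu F+\sigma.$$

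*Data step.* This applies if all $\mu_i(0)$ and $\mu_i(1)$ are at least $1/(2\rho)$. Let $x$ be the first $m$ data bits plus a mask. The $i$-th mask bit is the value of an affine function over $\mathbb F_2$ at the binary expansion of $i-1$.

For a random affine function, the bits of $x$ are uniform and pairwise independent, whatever the data. The average of $F(x)$ therefore equals the average of $F$ over the whole cube. This is at most $\rho^m\mathbb E_\mu F$, because $F\ge0$ and $\mu\ge(2\rho)^{-m}$ pointwise. Choose the affine function that minimizes $F(x)$, and append its $1+\lceil\log m\rceil$ coefficients to $\omega$. With $\lambda=m$ and $\Lambda=|\omega|\le\sigma$, all three claims hold.

*Mixing step.* In the remaining case $H(\mu)>2$, since $H_2(p)\ge2p$ for $p\le1/2$. Also $|\mu_i(0)-\mu_i(1)|>1/N$ for some $i$, so $1-h\ge1/(2N^3)$ by Pinsker's inequality. Hence $m^{1/2}\psi(h)\ge N^{-3\alpha}$, which gives

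$$\Psi_m(h)-\sigma\ge2(\ell+1)\sigma.\tag{3}$$

Arrange the positions in $\ell$ rows of length $m'=m/\ell$. Given shifts $s\in\mathbb Z_{m'}^\ell$, let block $b\in\mathbb Z_{m'}$ consist of position $b+s_i$ of row $i$, for $1\le i\le\ell$. Multiply every block by an invertible matrix $A$, and let $u^j\in\{0,1\}^{m'}$ collect the $j$-th output bits of all blocks. The map $x\mapsto(u^1,\ldots,u^\ell)$ is a bijection.

Let $(U^1,\ldots,U^\ell)$ be the image of $X$, and let $\mu^j$ be the conditional law of $U^j$ given $U^{<j}$. The blocks are independent. Thus $\mu^j$ is a product distribution with positive probabilities, and its $b$-th factor depends only on the earlier output bits of block $b$. Put $\bar h_j=\mathbb E\,h(\mu^j)$.

If $s$ is uniformly random, then for each $b$ the positions $Y_i=b+s_i$ are independent and uniform. So the average of $\bar h_j$ over $A$ and $s$ is the quantity $h_j$ of Lemma 1, where $X_i$ is the bit in position $Y_i$ of row $i$. By (1), concavity and (3), some pair $(A,s)$ satisfies

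$$\sum_j\Psi_{m'}(\bar h_j)\le\ell\sigma+\tfrac12(\Psi_m(h)-\sigma)\le\Psi_m(h)-2\sigma.\tag{4}$$

Since $\Psi_{m'}$ is concave and continuous, the encoder can choose $(A,s)$ and affine functions $T_1,\ldots,T_\ell$ with

$$T_j\ge\Psi_{m'}\text{ on }[0,1],\qquad\sum_jT_j(\bar h_j)\le\Psi_m(h)-\sigma.\tag{5}$$

It appends $(A,s)$ to $\omega$, which now has length $\Lambda_0\le\sigma-\ell$. For $0\le j\le\ell$, define the nonnegative function

$$G_j(u^{\le j})=\mathbb E\Big[F(X)+\sum_{k>j}T_k(h(\mu^k))\;\Big|\;U^{\le j}=u^{\le j}\Big].$$

Then $G_0=\mathbb E_\mu F+\sum_jT_j(\bar h_j)$ and $G_\ell=F(x)$. Moreover,

$$G_{j-1}(u^{<j})=\mathbb E_{\mu^j}G_j(u^{<j},\cdot)+T_j(h(\mu^j)).\tag{6}$$

For fixed $u^{<j}$, the function $G_j$ is a polynomial of degree at most two in $u^j$. Indeed, the expression inside the expectation is a sum of functions of one block and of products of two such functions. Under the conditioning the blocks remain independent, and the expectation of a function of block $b$ depends only on the single bit $u^j_b$.

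The encoder now treats $j=1,\ldots,\ell$ in order. It rounds the multilinear coefficients of $G_j(u^{<j},\cdot)$ upward to get a rational polynomial $F_j$ with $G_j\le F_j\le G_j+1$ on the cube. It calls itself on $\mu^j$, $F_j$ and the unused data bits, obtaining $u^j$, a string $\omega_j$, and associated numbers $\lambda_j,\Lambda_j$. It appends $\omega_j$ to $\omega$. Finally it inverts the bijection to obtain $x$.

Set $\lambda=\sum_{j\ge1}\lambda_j$ and $\Lambda=\sum_{j\ge0}\Lambda_j$. The decoder reads $(A,s)$, computes the $u^j$ and recurses, which proves (a). Claim (b) follows from $\mu(x)=\prod_j\mu^j(u^j)$. For (c), the induction hypothesis, (5) and (6) give

$$G_j(u^{\le j})+\Lambda_j\le\rho^{m'}\big(G_{j-1}(u^{<j})+1\big).$$

All terms are nonnegative, so iterating yields

$$F(x)+\sum_{j\ge1}\Lambda_j\le\rho^m(G_0+\ell)\le\rho^m\big(\mathbb E_\mu F+\Psi_m(h)-\sigma+\ell\big).$$

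Adding $\Lambda_0\le\sigma-\ell$ proves (c).

*Complexity.* There are at most $2N$ calls, and a mixing step tries $O(N^\ell)$ pairs $(A,s)$. Store each factor of a distribution exactly, as a pair of integer weights. One level of recursion changes their bit length from $b$ to at most $\ell b+\ell$. Over $\log_\ell N$ levels it grows by a factor $O(N)$.

To find $T_j$, replace $\psi(z)$ in $\Psi_{m'}$ by $(z+\xi)^{1/2}(1-z+\xi)^\alpha$, and take a tangent near $\bar h_j$, rounded upward. The replacement is concave, exceeds $\psi$ by $O(\xi^\alpha)$, and has first and second derivatives $O(\xi^{-2})$. Take $\xi=N^{-c}$ for a large constant $c$. The slack between (4) and (5) then covers all errors when the $\bar h_j$ and $T_j$ are computed to $O(\log N)$ digits.

The coefficients of $G_j$ are computed from one or two blocks at a time and are needed only to within $N^{-2}$. Since $\max F_j\le\max F+N^{O(1)}$, their lengths remain polynomial. ∎

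We now specialize to one write. Define

$$\phi(a,\delta)=aH_2(\min\{\delta/a,1/2\}).$$

This function is nondecreasing in both arguments. For integers $1\le\delta\le a$, the usual bound on Hamming balls reads

$$\sum_{k=0}^{\delta}\binom ak\le2^{\phi(a,\delta)}.\tag{7}$$

**Lemma 3:** Let $N$ be a sufficiently large power of $\ell$. Let $c\in\{0,1\}^N$, let $S$ be a set of $a$ zero positions of $c$, and let $1\le\delta\le a$ and $v\ge1$ be integers with $\log v\le\phi(a,\delta)$. Put $r=\lceil N^{5\alpha}\sqrt\delta\,\rceil$. Any one of $v$ messages can be encoded by flipping at most $\delta+r$ positions of $S$ and producing an $r$-bit side string. The decoder needs only $v$, the new word and the side string. Both algorithms are deterministic and polynomial in $N$.

**Proof:** Let $p=\min\{\delta/a,1/2\}\ge1/N$. Let $\mu$ flip the positions of $c$ independently, with probability $p$ inside $S$ and $N^{-3}$ outside $S$. Let $k(x)$ and $f(x)$ count the positions inside and outside $S$ where $x$ differs from $c$. Both are affine in $x$. Apply Lemma 2 with $m=N$ and

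$$F(x)=\frac{(k(x)-pa)^2}{\lceil\sqrt\delta\rceil}+N^2f(x).$$

The data stream is the $\lceil\log v\rceil$-bit message followed by zeros.

We have $\mathbb E_\mu F\le\sqrt\delta+1$, $H(\mu)=O(\delta\log N)$ and $\rho^N\le4$. Hence (c) gives

$$F(x)+\Lambda\le L:=C_1N^{4\alpha}(\log N)^{3/2}\sqrt\delta$$

for a constant $C_1\ge2$. For large $N$ we have $L<N^2$, so $f(x)=0$. Also $L\ge\lceil\sqrt\delta\rceil$, so $|k(x)-pa|\le L$. In particular, at most $\delta+L$ positions are flipped. Counting only the positions in $S$,

$$\log\frac1{\mu(x)}\ge aH_2(p)+(k(x)-pa)\log\frac{1-p}p\ge\phi(a,\delta)-L\log N.$$

By (b), at most $L\log N+L+3$ message bits lie beyond the first $\lambda$. The side string consists of $\omega$, these remaining bits, and padding. For large $N$ it fits, because $L\log N+2L+3\le r$. The decoder uses (a) and then reads the remaining bits. ∎

## IV. BLIND POSITION MODULATION CODE

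From now on, $C$ denotes a constant depending only on $\epsilon$. The degree of the polynomial running time may also depend on $\epsilon$. Neither depends on $t$ or on the message sizes.

**Theorem 1:** Fix $\epsilon>0$. Given positive integers $v_1,\ldots,v_t$, let $z_0,\ldots,z_t$ be integers such that, with $\delta_i=z_{i-1}-z_i$,

(a) $z_0>z_1>\cdots>z_t=0$;

(b) $\log v_i\le\phi(z_{i-1},\delta_i)$ for $i=1,\ldots,t$.

Then there is an explicit $\langle v_1,\ldots,v_t\rangle/n$ wom-code with

$$z_0\le n\le z_0+C\sqrt t\,z_0^{1/2+\epsilon}.\tag{8}$$

**Proof:** Choose a rational $\alpha\le\min\{\epsilon/10,1/20\}$. Let $N$ be the least power of $\ell$ that is at least $\max\{z_0^2,81\}$ and large enough for Lemma 3. Thus $N=O(z_0^2)$. Put $r_i=\lceil N^{5\alpha}\sqrt{\delta_i}\rceil$.

The memory consists of a main array of $z_0+\sum_ir_i$ wits, a side field of $r_i$ wits for each write, and a unary counter of $t$ wits. The main array has length at most $3N^{1/4}z_0\le N$. We pad it to length $N$ with imaginary zeros, which are never changed.

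We maintain that before the $i$-th write, the main array contains at least $z_{i-1}+\sum_{j\ge i}r_j$ real zeros. The encoder takes the first $z_{i-1}$ of them as $S$ and applies Lemma 3, as condition (b) permits. It stores the side string in the $i$-th side field and advances the counter. At most $\delta_i+r_i$ wits of the main array are flipped, so the invariant is preserved.

To decode, read $i$ from the counter and apply the decoder of Lemma 3 to the main array and the $i$-th side field.

The length is $n=z_0+2\sum_ir_i+t$. Since $r_i=O(z_0^\epsilon\sqrt{\delta_i})$ and $t\le\sum_i\sqrt{\delta_i}\le\sqrt{tz_0}$, we obtain (8). ∎

### A. Choosing the Parameters

Given $v_1,\ldots,v_t\ge2$, start from $z_t=0$ and work backward by

$$\delta_i=\min\Big\{\delta\;\Big|\;\sum_{k=0}^{\delta}\binom{z_i+\delta}{k}\ge v_i\Big\},\qquad z_{i-1}=z_i+\delta_i.\tag{9}$$

Then $1\le\delta_i\le\lceil\log v_i\rceil$. This gives condition (a), and (7) gives condition (b). Moreover $t\le z_0\le\sum_i\lceil\log v_i\rceil$, so the running time is polynomial in the total number of message bits.

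The parameters can also be chosen from target rates. The capacity region [3], [4] consists of the nonnegative tuples with $R_i\le\pi_{i-1}H_2(p_i)$ for all $i$. Here $p_1,\ldots,p_{t-1}\in[0,1/2]$, $p_t=1/2$ and $\pi_i=\prod_{j\le i}(1-p_j)$. Every such tuple has $\sum_iR_i\le\log(t+1)$.

**Corollary 1:** Fix $0<\epsilon\le1$. For every $t$, every point of the capacity region and every $0<\gamma<1$, there is an explicit wom-code of length $n=O((t/\gamma^2)^{1+\epsilon})$ with

$$\sum_{i=1}^t\max\Big\{0,\;R_i-\frac{\log v_i}n\Big\}\le\gamma.\tag{10}$$

**Proof:** For an integer $M\ge t$, take $v_i=2^{\lfloor MR_i\rfloor}$. Let $\delta_i=\lfloor Mp_i\pi_{i-1}\rfloor+1$ for $i<t$, and $\delta_t=\lfloor M\pi_{t-1}\rfloor+1$. Then $z_{i-1}\ge M\pi_{i-1}$ and $M\le z_0\le M+t$. Condition (b) follows from the monotonicity of $\phi$. Apply Theorem 1 with $\epsilon/8$. The left side of (10) is at most

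$$\frac{n-M}M\log(t+1)+\frac tM=O\big(\sqrt t\,\log(t+1)\,M^{-1/2+\epsilon/8}\big).$$

This is at most $\gamma$ for $M=\lceil C(t/\gamma^2)^{1+\epsilon}\rceil$ with $C$ large, and then $n=O(M)$. ∎

*Example 1:* Let $\delta_1=\cdots=\delta_{t-1}=d$ and $\delta_t=2d$, so that $z_0=(t+1)d$. With $j=t-i+2$,

$$\phi(z_{i-1},\delta_i)=d\big(j\log j-(j-1)\log(j-1)\big).$$

These terms add up to $z_0\log(t+1)$. The code therefore attains the maximum sum-rate up to a factor $1-O(z_0^\epsilon/\sqrt d)$.

### B. Distance from the Optimum

We measure the code against the following known bound.

**Lemma 4 (Bound on wom-codes [1], in the form of [2, Lemma 2]):** Let $w$ be the least length of a $\langle v_1,\ldots,v_t\rangle$ wom-code, and let $Z$ be the number $z_0$ produced by (9). Then $w\ge Z$.

**Theorem 2:** Fix $\epsilon>0$. For all $t$ and all $v_1,\ldots,v_t\ge2$, there are explicit $\langle v_1,\ldots,v_t\rangle/n$ wom-codes with

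(i) $n\le w+C\sqrt t\,w^{1/2+\epsilon}$;

(ii) $n\le(1+\epsilon)w+66t+C$, respectively.

**Proof:** Part (i) follows from Theorem 1, (9) and Lemma 4.

For (ii), assume that $\epsilon\le1/2$ is rational and put $\eta=\epsilon/7$. We may assume that $Z$ exceeds a large constant, since otherwise the code of (i) has bounded length. Use the parameters (9). Call write $i$ *heavy* if $\delta_i\ge Z^\eta$, and *light* otherwise.

Give write $i$ a budget of $b_i=\lfloor(1+4\eta)\delta_i\rfloor+1$ flips, and let the main array have $\sum_ib_i+\lceil\eta Z\rceil\le3Z$ wits. As long as the budgets are respected, it contains at least $\max\{z_{i-1},\eta Z\}$ zeros before write $i$. A unary counter again tells the decoder the value of $i$.

Heavy writes use Lemma 3 with $\alpha=\eta/40$, and with $N=O(Z^2)$ chosen as in Theorem 1. Then $r_i=O(Z^{\eta/4}\sqrt{\delta_i})\le\eta\delta_i$. These writes respect their budgets, and their side fields occupy at most $\eta Z$ wits in total.

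For a light write, put $q=\lfloor(1-3\eta)\log Z\rfloor$. By (9), $v_i\le(Z+1)^{\delta_i}$. The message can thus be written as $g$ digits of $q$ bits each, where $1\le g\le b_i\le3Z^\eta$. Let $u=\lceil\log g\rceil$ and $d=\lceil\log3Z\rceil\ge u+q$. Identify the wits of the main array with distinct elements of $\mathbb F_{2^d}$.

A seed consists of $\theta_1,\theta_2\in\mathbb F_{2^d}$ and $\theta_3\in\mathbb F_2^q$. The first $u$ bits of $\theta_1j+\theta_2$ give the *group* of wit $j$, and the next $q$ bits give its *label*. Each digit is assigned its own group. It is decoded as $\theta_3$ plus the sum of the labels of all ones in that group. To set the digit, it suffices to flip one zero in the group that has a certain required label.

Choose the seed at random. Because of $\theta_3$, the required label of a given digit is uniform and independent of $(\theta_1,\theta_2)$. For a fixed group and label, the number of matching zeros is a sum of pairwise independent indicators with mean at least $\eta Z2^{-u-q}$. By Chebyshev's inequality and a union bound, some digit cannot be set with probability at most

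$$\frac{g\,2^{u+q}}{\eta Z}\le\frac{18}{\eta Z^\eta}<1.$$

Exhaustive search over the $O(Z^3)$ seeds therefore finds a good one, and the write uses $g\le b_i$ flips.

It remains to store the current seed, which has at most $4\log Z$ bits. We use the linear code of [1]. Let $y=\lceil\log(4\max\{t,\sqrt Z\})\rceil$. Label $2^y-1$ wits by the nonzero vectors of $\mathbb F_2^y$, and read the sum of the labels of the ones. For any nonzero change to this sum, there are $2^{y-1}-1\ge2t-1$ disjoint pairs of wits that produce it. Earlier writes have used at most $2(t-1)$ wits, so one such pair is free. Eight copies of this code hold the seed and take at most $64(t+\sqrt Z)$ wits.

Adding the main array, the side fields, the counter and the seed storage gives

$$n\le\big((1+5\eta)Z+t+1\big)+\eta Z+t+64(t+\sqrt Z)\le(1+\epsilon)Z+66t.$$

Lemma 4 completes the proof. ∎

## V. COMPARISON WITH EXISTING CODES

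Table I lists the efficient constructions that apply to an arbitrary number of writes.

TABLE I
GUARANTEES OF POLYNOMIAL-TIME CODES FOR $t$ WRITES

| Code | Zero error | Guarantee |
|---|---|---|
| Position modulation [2] | yes | $n\le2w$ |
| Polar [12] | no | achieves capacity, using shared randomness |
| Hashing [9] | yes | gap $\gamma$ at length $(t/\gamma)^{O(t/\gamma)}$ |
| Corollary 1 | yes | gap $\gamma$ at length $O((t/\gamma^2)^{1+\epsilon})$ |
| Theorem 2(i) | yes | $n\le w+O(\sqrt t\,w^{1/2+\epsilon})$ |
| Theorem 2(ii) | yes | $n\le(1+\epsilon)w+O(t)$ |

We first compare with [2]. If $t\le w^{1-c}$ for a constant $c>0$, then Theorem 2(i) with $\epsilon<c/2$ gives a ratio $n/w$ that tends to one polynomially fast. Theorem 2(ii) gives $n/w\le1+\epsilon+o(1)$ throughout the range $t=o(w)$. For messages of $k$ bits each, (9) gives $w/t\ge k/\log(kt+1)$, so this range includes all cases with $k/\log(t+1)\to\infty$. When $t$ is proportional to $w$, our bounds need not beat the factor two. One can then use whichever code is shorter.

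The codes of [9] can run in time $n^{1+\kappa}$, for any $0<\kappa\le1$, at length $(t/\gamma)^{O(t/(\kappa\gamma))}$. The same concatenation trick applies here. If a code from Corollary 1 has length $n_0$ and runs in time $n_0^c$, place $\lceil n_0^{c/\kappa}\rceil$ copies side by side. The resulting code has the same rates, runs in time $O(n^{1+\kappa})$, and has length $(t/\gamma)^{O(1/\kappa)}$.

These gains are asymptotic. The kernel size $\ell$ is a very large constant, and it enters the exponent of the encoding time. We claim no improvement on the short codes tabulated in [2], or on the specialized two-write codes of [7].

## VI. CONCLUSION

Position modulation can be carried out efficiently even when the decoder does not know which wits were available. The resulting code is deterministic and never fails. It exceeds the optimal length by $O(\sqrt t\,w^{1/2+\epsilon})$ wits, and it approaches capacity at a length polynomial in both the number of writes and the inverse gap.

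We do not know whether the exponent $1/2$ can be lowered for efficient codes with three or more writes. It also remains open whether efficient codes can approach the optimal length for all message sizes when only a constant number of wits is available per write.

## REFERENCES

[1] R. L. Rivest and A. Shamir, "How to reuse a 'write-once' memory," *Information and Control*, vol. 55, 1982.

[2] Y. Wu and A. Jiang, "Position modulation code for rewriting write-once memories," arXiv:1001.0167, 2010.

[3] C. Heegard, "On the capacity of permanent memory," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[4] F.-W. Fu and A. J. Han Vinck, "On the capacity of generalized write-once memory with state transitions described by an arbitrary directed acyclic graph," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[5] E. Yaakobi, S. Kayser, P. H. Siegel, A. Vardy, and J. K. Wolf, "Codes for write-once memories," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

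[6] A. Shpilka, "New constructions of WOM codes using the Wozencraft ensemble," arXiv:1110.6590, 2011.

[7] Y. M. Chee, H. M. Kiah, A. Vardy, and E. Yaakobi, "Explicit and efficient WOM codes of finite length," *IEEE Trans. Inf. Theory*, vol. 66, no. 5, pp. 2669–2682, 2020.

[8] E. Yaakobi and A. Shpilka, "High sum-rate three-write and nonbinary WOM codes," *IEEE Trans. Inf. Theory*, vol. 60, no. 11, 2014.

[9] A. Shpilka, "Capacity achieving multiwrite WOM codes," arXiv:1209.1128, 2012.

[10] E. Arıkan, "Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[11] S. B. Korada and R. Urbanke, "Polar codes are optimal for lossy source coding," arXiv:0903.0307, 2009.

[12] D. Burshtein and A. Strugatski, "Polar write once memory codes," arXiv:1207.0782, 2012.

[13] X. Ma, "Write-once-memory codes by source polarization," arXiv:1405.6262, 2014.

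[14] A. Fazeli, S. H. Hassani, M. Mondelli, and A. Vardy, "Binary linear codes with optimal scaling: Polar codes with large kernels," arXiv:1711.01339, 2017.

[15] V. Guruswami, A. Riazanov, and M. Ye, "Arıkan meets Shannon: Polar codes with near-optimal convergence to channel capacity," arXiv:1911.03858, 2019.

[16] H.-P. Wang and I. Duursma, "Polar codes' simplicity, random codes' durability," arXiv:1912.08995, 2019.

[17] R. Con, R. Gabrys, and E. Yaakobi, "One code fits all: Strong stuck-at codes for versatile memory encoding," arXiv:2403.19061, 2024.

[18] N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed. Wiley, 2016.
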